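\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Non-vanishing Jacobian in limited view\\ for the three-dimensional conductivity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reconstruction formulas in Acousto-Electric Tomography require solutions to the conductivity equation whose Jacobian has no zeros. In limited view, voltages can be applied only on a part of the boundary, and the rest is grounded. Salo and Schl\"uter showed that suitable solutions still exist in the plane. We prove that they exist in three dimensions. For any smooth anisotropic conductivity, on any domain diffeomorphic to a ball, and for any boundary patch however small, there are three real solutions that vanish on the rest of the boundary and have positive Jacobian in the whole domain. The Jacobian is bounded below by a multiple of the squared distance to the boundary, and this rate is optimal. The proof superposes complex waves living in thin layers, with phases matched so that neighbouring waves never cancel.
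\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} acousto-electric tomography, hybrid inverse problems, limited view, non-vanishing Jacobian, conductivity equation, Carleman estimates}

\section{Introduction}

Let $\Omega\subset\R^3$ be a body with anisotropic conductivity $\sigma$, and let $\Gamma\subset\p\Omega$ be the part of its surface where a voltage can be applied. We ask whether there are real boundary functions $f_1,f_2,f_3$ for which the solutions of
\begin{equation}\label{bvp}
\begin{cases}
-\dv(\sigma\nabla u_i)=0&\text{in }\Omega,\\
u_i=f_i&\text{on }\Gamma,\\
u_i=0&\text{on }\p\Omega\setminus\Gamma
\end{cases}
\end{equation}
satisfy
\begin{equation}\label{jac}
\det[\nabla u_1(x)\ \nabla u_2(x)\ \nabla u_3(x)]\neq0\quad\text{for all }x\in\Omega .
\end{equation}
In Acousto-Electric Tomography \cite{ABCTF08} one measures the power densities $H_{ij}=\sigma\nabla u_i\cdot\nabla u_j$. Condition \eqref{jac} says that the matrix $(H_{ij})$ is invertible, and the explicit reconstruction methods of \cite{BBMT13,MB12,MB13,MR18} start from it.

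In the plane the analogous condition follows from extensions of the Rad\'o--Kneser--Choquet theorem \cite{AN01,BMN01} when the whole boundary is accessible. Salo and Schl\"uter \cite{SS22} obtained it in limited view, on simply connected domains and for an arbitrary arc $\Gamma$. These proofs use the topology of level curves, and they give boundary functions that work for all conductivities at once. In three dimensions no such boundary functions exist \cite{BMN04,Cap15}. In fact, for any prescribed boundary function there is a smooth conductivity whose solution has a critical point \cite{ABD17}. The question in three dimensions is therefore whether suitable data exist for each given $\sigma$.

Earlier work on this question uses more than three solutions and selects a good triple locally. For scalar $\sigma$ and $\Gamma=\p\Omega$, complex geometrical optics gives four solutions whose gradients span $\R^3$ \cite{BBMT13}. In dimension $n$ that method needs $n$ solutions if $n$ is even and $n+1$ if $n$ is odd \cite{MB12}. For anisotropic $\sigma$, Runge approximation and Whitney's projection argument give six solutions with this property on a prescribed compact set \cite{GW75,AC22}; see also \cite{Alb22,CD23}. The existence of a single global triple is part of a question recorded as open in \cite[Section 2.2]{MR18}.

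Limited view adds a further difficulty. Runge approximation remains available (see \cite{JKS22}), but it controls solutions only on compact subsets of $\Omega$. On the grounded boundary all three gradients are parallel, so the Jacobian vanishes there to second order. Approximating a good full view triple says nothing about its sign nearby.

In this paper we prove that \eqref{jac} can be achieved in the whole of $\Omega$, for every smooth anisotropic $\sigma$ and every nonempty open $\Gamma$, when $\ol\Omega$ is diffeomorphic to a ball. We first construct one solution that is a global coordinate and has the grounded boundary in a level surface. We then construct a complex solution that is a local diffeomorphism on each level surface of the first one, away from the grounded boundary.

Both steps use the same device. A wave $e^{\lambda\phi}$ with complex phase has no zeros, but for smooth $\sigma$ the eikonal equation for $\phi$ can in general be solved only approximately, in a thin layer. We therefore cut the domain into layers of thickness $h$ and put one wave in each. The direction of oscillation alternates from layer to layer. Two neighbouring waves can cancel only where they have equal modulus, and we arrange that they have equal phase there.

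Sums of waves that dominate in successive layers go back to the counterexamples to unique continuation of Pli\'s and H\"ormander \cite{Pli61,Hor75}. The alternating phase is a laminate as in convex integration \cite{Gro86}. The passage to exact solutions vanishing on a part of the boundary follows the duality argument of \cite{KSU07}.

\section{Main results}

A \emph{conductivity} is a $C^\infty$ function with values in the real symmetric positive definite $3\times3$ matrices, and we write $L=\dv(\sigma\nabla\,\cdot\,)$. A conductivity on the closure of a smooth bounded domain extends to $\R^3$. We may change coordinates freely: if $\Psi$ is a diffeomorphism and $Lu=0$, then $u\circ\Psi^{-1}$ is a solution for the conductivity $(D\Psi\,\sigma D\Psi^T/|\det D\Psi|)\circ\Psi^{-1}$.

\begin{definition}
Let $D\subset\R^3$ be a smooth bounded domain. A \emph{wall} of $D$ is a nonempty open and closed subset $S$ of $\ol D\cap\{x_1=0\}$ such that $x_1\ge0$ at all points of $\ol D$ near $S$. We denote by $S^\circ$ the interior of $S$ in $\p D$, and put $D^+=D\cup S^\circ$.
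\end{definition}

A wall lies in $\p D$ and has outward normal $-e_1$. The rest of the plane $\{x_1=0\}$ may pass through $D$. The next two propositions are the two steps described above. They are proved in Section \ref{sec:layers}.

\begin{proposition}\label{prop:first}
Let $\sigma$ be a conductivity on $\R^3$ and let $K\subset\{x_1\ge0\}$ be compact. There is a smooth embedding $\Psi$ of a neighbourhood of $K$ in $\{x_1\ge0\}$ into $\R^3$ whose first component $u$ satisfies $Lu=0$, with $u=0$ and $\p_1u>0$ on $\{x_1=0\}$.
\end{proposition}

\begin{proposition}\label{prop:pair}
Let $\sigma$ be a conductivity on $\R^3$, let $S$ be a wall of $D$, and let $K\subset D^+$ be compact. There are $c>0$ and a complex valued $w\in C^\infty(D^+)$ with $Lw=0$ in $D$ and $w=0$ on $S^\circ$, such that
\[
\det[\nabla x_1\ \nabla\re w\ \nabla\im w]\ge c\dist(x,S)^2\quad\text{on }K.
\]
\end{proposition}

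Together they give our main result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be a smooth bounded domain whose closure is diffeomorphic to the closed ball. Let $\sigma$ be a conductivity on $\ol\Omega$, and let $\Gamma\subset\p\Omega$ be nonempty and open. Then there are real functions $f_1,f_2,f_3\in C^\infty(\p\Omega)$, vanishing outside $\Gamma$, such that the solutions of \eqref{bvp} have positive Jacobian at every point of $\Omega\cup\Gamma$. Moreover, for some $c>0$,
\begin{equation}\label{rate}
\det[\nabla u_1(x)\ \nabla u_2(x)\ \nabla u_3(x)]\ge c\dist(x,\p\Omega)^2\quad\text{for all }x\in\Omega.
\end{equation}
\end{theorem}

\begin{proof}
We first flatten the grounded boundary. Take a smooth convex body in $\{x_1\ge0\}$ with a two-dimensional face in $\{x_1=0\}$, and identify both this body and $\ol\Omega$ with the closed ball. The set $\p\Omega\setminus\Gamma$ is a proper compact subset of the sphere, so a M\"obius transformation of the ball moves it into the face. Let $g(x_2,x_3)\ge0$ be a smooth function that vanishes exactly on its image, and apply the shear $x_1\mapsto x_1+g$. After these changes of coordinates,
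\[
\ol\Omega\subset\{x_1\ge0\},\qquad \ol\Omega\cap\{x_1=0\}=\p\Omega\setminus\Gamma .
\]

Extend $\sigma$ to $\R^3$. Choose a smooth bounded domain $D\subset\{x_1>0\}$ with wall $S=\ol D\cap\{x_1=0\}$ such that $\ol\Omega\subset D^+$. Let $\Psi$ be given by Proposition \ref{prop:first} for $K=\ol D$, and let $u_1$ be its first component. Since $u_1>0$ for small $x_1>0$, the set $\Psi(S)$ is a wall of $\Psi(D)$. Apply Proposition \ref{prop:pair} to this wall, to the transformed conductivity and to the compact set $\Psi(\ol\Omega)$, and put $u_2+iu_3=w\circ\Psi$.

The functions $u_i$ are real solutions, smooth on $\ol\Omega$ and zero on $\p\Omega\setminus\Gamma$. Since $\Psi$ is bi-Lipschitz on $\ol D$, the chain rule gives
\[
|\det[\nabla u_1\ \nabla u_2\ \nabla u_3]|\ge c\dist(x,S)^2\ge c\,x_1^2\quad\text{on }\ol\Omega.
\]
The set $\Omega\cup\Gamma$ is connected, so the determinant is positive there after possibly exchanging $u_2$ and $u_3$. Finally $x_1\ge\dist(x,\p\Omega)$ in $\Omega$. We take $f_i=u_i|_{\p\Omega}$.
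\end{proof}

\begin{remark}
The exponent in \eqref{rate} cannot be lowered. Near an interior point of $\p\Omega\setminus\Gamma$, the two tangential derivatives of each $u_i$ are $O(\dist(x,\p\Omega))$. Hence the Jacobian of any three solutions of \eqref{bvp} is $O(\dist(x,\p\Omega)^2)$ there.
\end{remark}

\begin{remark}\label{rem:top}
Some topological assumption is necessary. If a component $S_0$ of $\p\Omega$ is disjoint from $\Gamma$ and is not a sphere, then \eqref{jac} fails for every conductivity and all boundary functions.
\end{remark}

\begin{proof}
Suppose that $u=(u_1,u_2,u_3)$ satisfies \eqref{jac}. Its zeros in $\Omega$ are isolated, so there is an open collar $V\subset\Omega$ of $S_0$ with $|u|>\delta>0$ on its inner boundary. Let $B=\{0<|p|<\delta\}\subset\R^3$. As $u=0$ on $S_0$, the map $u:V\cap u^{-1}(B)\to B$ is a proper local diffeomorphism, hence a covering. Since $B$ is simply connected, so is each component of $V\cap u^{-1}(B)$. Any loop in $S_0$ can be pushed into one of these components, and is therefore contractible in $V$. Thus $S_0$ is simply connected, which is a contradiction.
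\end{proof}

\section{Dirichlet problem with exponential weights}

From now on we use coordinates adapted to $\sigma$. Only compact sets matter, so we may assume that $\sigma$ is the identity far away. The vector field $\sigma e_1/\sigma^{11}$ is then complete, and its first component is $1$. Put $\theta=x_1$, and let $y=(t,s)$ be the point where the trajectory through $x$ meets $\{x_1=0\}$. In the global, positively oriented coordinates $(\theta,t,s)$ we have
\begin{equation}\label{block}
\sigma^{\theta t}=\sigma^{\theta s}=0 .
\end{equation}
We again make $\sigma$ the identity far away, keeping \eqref{block}. For a large constant $\kappa$ we put
\[
\rho=\rho(t)=e^{\kappa t}.
\]

The following lemma turns approximate solutions into exact ones. It rests on a standard Carleman estimate (compare \cite{FI96,KSU07}). We include the proof because the constants must be uniform over a $C^2$ neighbourhood of $\rho$.

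\begin{lemma}\label{lem:carleman}
Let $S$ be a wall of $D$. For every large $\kappa$ there is $\varepsilon>0$ such that for each compact $K\subset D^+$ there are $C,\lambda_0$ with the following property. Suppose that $\lambda\ge\lambda_0$, that $\varphi,F\in C^\infty(\ol D)$ with $\varphi$ real, and that
\[
\|\varphi-\rho\|_{C^2(\ol D)}\le\varepsilon,\qquad \p_\theta\varphi\ge0\text{ on }S,\qquad |F|+|\nabla F|\le e^{\lambda\varphi}.
\]
Then there is $v\in C^\infty(D^+)$ with $Lv=F$ in $D$, $v=0$ on $S^\circ$, and $|\nabla^kv|\le C\lambda^4e^{\lambda\varphi}$ on $K$ for $k\le2$.
\end{lemma}

\begin{proof}
We may assume that $F$ is real. Call a real $\zeta\in C^\infty(\ol D)$ a test function if $\zeta=0$ on $\p D$ and $\nabla\zeta=0$ on $\p D\setminus S$. Put $g=e^{\lambda\varphi}\zeta$, $V=\sigma\nabla\varphi$ and $|p|_\sigma^2=\sigma p\cdot p$. Define $\mu$ by $2\mu=L\rho+\kappa^{3/2}\rho$, and let $\mu'=2\mu-L\varphi$. Then
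\[
e^{\lambda\varphi}L\zeta=Ag+Bg+\lambda\mu'g,\qquad
Ag=Lg+\lambda^2|\nabla\varphi|_\sigma^2g,\qquad Bg=-2\lambda(V\cdot\nabla g+\mu g).
\]
Let $Q(p)=2\sigma^{ij}(\p_jV^k)p_ip_k-V^k(\p_k\sigma^{ij})p_ip_j$. Integration by parts gives
\begin{align*}
\int_DAg\,Bg={}&\lambda\int_D\big(Q(\nabla g)+\mu'|\nabla g|_\sigma^2\big)
+\lambda^3\int_D\big(Q(\nabla\varphi)-\mu'|\nabla\varphi|_\sigma^2\big)g^2\\
&-\lambda\int_D(L\mu)g^2+\lambda\int_S\sigma^{\theta\theta}\p_\theta\varphi\,|\nabla g|_\sigma^2 .
\end{align*}
For $\varphi=\rho$ we have $\mu'=\kappa^{3/2}\rho$ and $Q(p)=2\kappa^2\rho\,(\sigma\nabla t\cdot p)^2+O(\kappa\rho|p|^2)$. Hence, for large $\kappa$, the form $Q+\mu'|\cdot|_\sigma^2$ is positive definite and the coefficient of $\lambda^3g^2$ is positive. This persists for $\varphi$ close to $\rho$ in $C^2$. The boundary term is nonnegative, so $\|Ag+Bg\|^2\ge c\lambda^3\|g\|^2$ in $L^2(D)$ for large $\lambda$. Absorbing $\lambda\mu'g$, we get
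\[
\|e^{\lambda\varphi}\zeta\|\le C\|e^{\lambda\varphi}L\zeta\|.
\]
By the Hahn--Banach theorem there is $v$ with $\|e^{-\lambda\varphi}v\|\le C\|e^{-\lambda\varphi}F\|\le C$ and $\int vL\zeta=\int F\zeta$ for all test functions.

Let $\chi\in C^\infty(\ol D)$ have compact support in $D^+$. If $\zeta$ is smooth and vanishes on $\p D$, then $\chi\zeta$ is a test function, and so $|\int\chi v\,L\zeta|\le C'\|\zeta\|_{H^1}$. Thus there is $v'\in H^1_0(D)$ with $\int v'L\zeta=\int\chi v\,L\zeta$ for all such $\zeta$. Since $L\zeta$ ranges over all real smooth functions on $\ol D$, we have $\chi v=v'$. By elliptic regularity $v$ is smooth in $D^+$, and it vanishes on $S^\circ$. The pointwise bound follows from the local Schauder estimates on balls and half-balls of radius comparable to $1/\lambda$, on which $e^{\lambda\varphi}$ changes by a bounded factor.
\end{proof}

\section{Layered solutions}\label{sec:layers}

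We keep the coordinates \eqref{block} and fix a domain $D$ with wall $S$ and a compact set $K\subset D^+$. Subscripts $\theta,t,s$ denote partial derivatives. Inequalities between coefficients are required only on a fixed compact neighbourhood of $\ol D$.

\subsection{Choice of parameters}

Put
\[
\omega_0=\sqrt{\sigma^{tt}/\sigma^{\theta\theta}},\qquad \omega=\rho'\omega_0,\qquad
X=\frac{\sigma^{tt}\p_t+\sigma^{ts}\p_s}{\sqrt{\sigma^{\theta\theta}\sigma^{tt}}},\qquad b=X\omega .
\]
Let $\tau$ be the value of $s$ at which the trajectory of $X$ through $x$ meets $\{t=0\}$, plus a constant that makes $\tau\ge1$. Then $X\tau=0$ and $\tau_s>0$. The objects $\omega_0$, $X$ and $\tau$ do not depend on $\kappa$, while $b/\omega=\kappa\omega_0+X\log\omega_0$. We can therefore fix $\kappa$ so large that Lemma \ref{lem:carleman} holds and
\begin{equation}\label{kappa}
b>0,\qquad \frac{8\omega^2}{b}\,\Big|\p_s\frac{\tau_\theta}{\omega}\Big|\le\frac12\tau_s .
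\end{equation}
Next we put $T=M\tau$, with the constant $M$ so large that
\begin{equation}\label{M}
T\ge\omega,\qquad \tfrac12T_s\ge2|\omega_s|+2 .
\end{equation}
Note that $XT=0$. The layers are shifted by a function $a=a(y)\ge\frac12$, for which we make two choices:
\begin{enumerate}
\item[(a)] For Proposition \ref{prop:first}, $a(y)=T(0,y)/\omega(0,y)$. In this case $D\subset\{\theta>0\}$ and $S=\ol D\cap\{\theta=0\}$.
\item[(b)] For Proposition \ref{prop:pair}, $a=\frac12$.
\end{enumerate}
On $\{\theta=0\}$ the function $X(a\omega)$ equals $0$ in case (a) and $b/2$ in case (b). So in both cases
\begin{equation}\label{wallsign}
\omega Xa\ge-ab\quad\text{on }\{\theta=0\}.
\end{equation}

Fix $\Lambda$ with $\Lambda b\ge100$. For small $h>0$ and $j\in\mathbb Z$ let
\[
\lambda=\Lambda h^{-2}\log(1/h),\qquad \eta=\frac1{\lambda h^2}\in(0,1],\qquad q_j=\frac\theta h-j-a(y).
\]
The $j$th layer is $\{|q_j|\le\frac12\}$. Two further large parameters $R$ and $N$ will be fixed before $h\to0$. The symbol $O(h^m)$ denotes a function that is bounded by $Ch^m$, and remains so after any number of derivatives $\p_t$, $\p_s$, $h\p_\theta$. Constants are independent of $h$, $j$ and $\eta$.

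\subsection{The phases}

\begin{lemma}\label{lem:phases}
There are real smooth functions $\alpha_1,\alpha_2$ with $\p_\theta\alpha_1=\omega Xa$ for which the following holds. Put
\[
P=\rho+h\alpha_1+h^2\big(\alpha_2+\tfrac12a^2b\big).
\]
For all $R$ and $N\ge3$ there are smooth functions $\phi_j$ such that, for $|\theta-jh|\le3Rh$ and with $\pm=(-1)^j$,
\begin{align}
e^{-\lambda\phi_j}Le^{\lambda\phi_j}&=\lambda^2O(h^N),\label{quasi}\\
\phi_j&=\rho+h\alpha_1+ih(T\pm\omega q_j)+O(h^2),\label{phase}\\
\re\phi_j&=P-\tfrac12h^2b\,q_j^2+O(h^3),\label{gauss}\\
\phi_{j+1}-\phi_j&=d_j\beta_j+O(h^N).\label{match}
\end{align}
Here $d_j$ is real, and
\begin{equation}\label{dbeta}
d_j=h\big(q_j-\tfrac12\big)\mp h^2\frac{T_\theta}{2\omega}+O(h^3),\qquad
\beta_j=\mp2i\omega+O(h),\qquad \re\beta_j=hb+O(h^2).
\end{equation}
In case (a) we have $\phi_0=\rho$ on $\{\theta=0\}$.
\end{lemma}

The essential property is \eqref{match}. It says that neighbouring phases agree, to high order, on the whole surface $\{d_j=0\}$.

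\begin{proof}
We work with formal power series in $h$ and treat $\eta$ as an independent parameter. All coefficients will be polynomials in $\eta$.

\emph{Step 1: one wave.} The equation $Le^{\lambda\Phi}=0$ reads
\begin{equation}\label{eik}
\sigma\nabla\Phi\cdot\nabla\Phi+\eta h^2L\Phi=0 .
\end{equation}
Fix $c\in\R$ and put $\theta=c+hr$. We look for a solution $\Phi=\rho+\sum_{m\ge1}h^m\Phi_m(r,y)$ with given Cauchy data $\Phi_m(0,y)=\psi_m(y)$. In Steps 1 and 2 all coefficients are evaluated at $(c,y)$. By \eqref{block}, the term of order zero in \eqref{eik} gives $\p_r\Phi_1=\pm i\omega$. The term of order $m\ge1$ gives
\[
\p_r\Phi_{m+1}=\pm iX\Phi_m+\cdots,
\]
where the dots involve only $\Phi_1,\dots,\Phi_{m-1}$ and $r$-derivatives of $\Phi_m$. So for each sign there is a unique solution $\Phi^\pm$, and its coefficients are polynomials in $r$. The first two are
\begin{equation}\label{coef}
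\Phi_1^\pm=\psi_1\pm i\omega r,\qquad
\Phi_2^\pm=\psi_2\pm irX\psi_1\pm\tfrac i2\omega_\theta r^2-\tfrac12br^2 .
\end{equation}
In general,
\begin{equation}\label{struct}
\Phi^\pm_{m+1}=\psi_{m+1}\pm irX\psi_m+(\text{terms determined by }\psi_1,\dots,\psi_{m-1}).
\end{equation}

\emph{Step 2: matching.} Let $\Phi^\pm(c,r,y)$ be the solution with data
\[
\psi^\pm(c,y)=\rho+\sum_{m\ge1}h^m\alpha_m^\pm+ih(T\mp a\omega)+ih^2G^\pm .
\]
The real functions $\alpha_m^\pm(c,y)$ and $G^\pm(c,y)$ are to be chosen. We take $\alpha_1^+=\alpha_1^-=\alpha_1$ and $G^+=0$. Consider
\[
\Delta^\pm=\Phi^\mp(c+h,r-1,y)-\Phi^\pm(c,r,y)=\sum_{m\ge1}h^m\Delta^\pm_m(c,r,y).
\]
Let $r_0=a+\frac12$. From \eqref{coef} and $XT=0$ we find
\begin{align*}
\Delta_1^\pm&=\mp2i\omega(r-r_0),\\
\re\Delta_2^\pm&=\alpha_2^\mp-\alpha_2^\pm+\p_c\alpha_1-\omega Xa+b(r-r_0),\\
\im\Delta_2^\pm\big|_{r=r_0}&=T_\theta\pm\big(G^--2aX\alpha_1-(a^2-\tfrac14)\omega_\theta\big).
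\end{align*}
Define $\alpha_1$ by $\p_c\alpha_1=\omega Xa$ and $\alpha_1(0,y)=0$. Take $\alpha_2^+=\alpha_2^-=\alpha_2$, and choose $G^-$ so that the last bracket vanishes. Since $\omega>0$, the equation $\im\Delta^\pm=0$ has a unique real formal root
\[
r^\pm=r_0\pm h\frac{T_\theta}{2\omega}+\cdots .
\]

We now choose the remaining coefficients so that $\re\Delta^\pm$ also vanishes at $r=r^\pm$. This already holds to order $h^2$. Let $m\ge2$. By \eqref{struct}, the functions $\alpha_m^\pm$ enter $\Phi_{m+1}^\pm$ only through its imaginary part. They affect $r^\pm$ only from order $h^m$ on. As $\re\Delta_1^\pm=0$, this changes $\re\Delta^\pm(r^\pm)$ only from order $h^{m+2}$ on. The coefficient of $h^{m+1}$ in $\re\Delta^\pm(r^\pm)$ therefore vanishes exactly when
\[
\alpha_{m+1}^\mp-\alpha_{m+1}^\pm+\p_c\alpha_m^\mp=F_m^\pm,
\]
where $F_m^\pm$ is determined by the $\alpha_k^\pm$ with $k<m$.

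Suppose that these $\alpha_k^\pm$ and the difference $\alpha_m^+-\alpha_m^-$ are known. The sum of the two equations determines $\alpha_m^++\alpha_m^-$ by an integration in $c$, which we normalize by $\alpha_m^+(0,y)=0$. Their difference then determines $\alpha_{m+1}^+-\alpha_{m+1}^-$. This completes the induction.

Now $\Delta^\pm$ vanishes at $r^\pm$, so $\Delta^\pm=h(r-r^\pm)\beta^\pm$ for a formal series $\beta^\pm$ with coefficients polynomial in $r$. The formulas above give $\beta^\pm=\mp2i\omega+\cdots$ and $\re\beta^\pm=hb+\cdots$.

\emph{Step 3: truncation.} Truncate all series after the power $h^{N+1}$, and evaluate them at $c=jh$ and $r=\theta/h-j$ with $\pm=(-1)^j$. Then $\Phi^\pm$, $h(r-r^\pm)$ and $\beta^\pm$ become $\phi_j$, $d_j$ and $\beta_j$. Taylor's formula gives \eqref{quasi}, \eqref{phase}, \eqref{match} and \eqref{dbeta}. By \eqref{coef},
\[
\re\Phi_2^\pm=\alpha_2+r(\omega Xa+ab)-\tfrac12br^2,
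\]
while $\alpha_1(c,y)=\alpha_1(\theta,y)-hr\,\omega Xa+O(h^2)$. This proves \eqref{gauss}. In case (a) the choice of $a$ and the normalizations give $\psi^+(0,y)=\rho$.
\end{proof}

To meet the boundary condition we also need reflected waves. For $0\le j\le2R$, apply Step 1 at $c=0$, with the data $\phi_j|_{\theta=0}$ and the sign $-(-1)^j$. Truncate the resulting series for $\Phi-\Phi|_{r=0}$ and add $\phi_j|_{\theta=0}$. This gives a function $\phi_j^*$ that satisfies \eqref{quasi} for $0\le\theta\le3Rh$ and equals $\phi_j$ on $\{\theta=0\}$.

The real parts in \eqref{coef} do not change when we reverse both the sign $\pm$ and the variable $r$. Hence $\re\phi_j^*(\theta,y)=\re\phi_j(-\theta,y)+O(h^3)$. With $r=\theta/h\ge0$, formula \eqref{gauss} gives
\[
\re\phi_j^*=P-2h^2r\,\omega Xa-\tfrac12h^2b\,(r+j+a)^2+O(h^3).
\]
Using \eqref{wallsign} and $(r+j+a)^2-4ar\ge(r-a)^2+j^2$, we obtain
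\begin{equation}\label{refl}
\re\phi_j^*\le P-\tfrac12h^2b\,(q_0^2+j^2)+Ch^3 .
\end{equation}
In case (b) we have $Xa=0$, and we record two further facts. The second one follows from \eqref{coef} with $\psi_1=i(T-\omega/2)$.
\begin{gather}
\re\phi_0^*=P-\tfrac12h^2b\,(q_0+1)^2+O(h^3),\label{refl0}\\
\phi_0-\phi_0^*=\theta\beta_*,\qquad \beta_*=2i\omega+O(h),\qquad \re\beta_*=hb+O(h^2).\label{betastar}
\end{gather}

\subsection{The exact solution}

For small $\delta_0$ the set $\ol D\cap\{|\theta|\le\delta_0\}$ is a disjoint union of two compact sets, one of which, $U$, satisfies $U\cap\{\theta=0\}=S$ and $\theta\ge0$ on $U$. The other one may be empty. For small $h$ the set $K$ is covered by
\[
Z_*=\{x\in K\cap U:q_0\le\tfrac14\}\qquad\text{and}\qquad Z_j=\{x\in K:0\le q_j\le1\},\quad j\in\mathbb Z,
\]
where we remove the points of $U$ from $Z_j$ when $j<0$. On each of these sets we single out a main term $W_0$ and a level $E$:
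\begin{center}
\begin{tabular}{l|l|l}
set & $W_0$ & $E$\\\hline
$Z_j$ & $e^{\lambda\phi_j}(1+e^{\lambda d_j\beta_j})$ & $P-\frac12h^2b\min(q_j^2,q_{j+1}^2)$\\
$Z_*$, case (a) & $e^{\lambda\phi_0}$ & $P-\frac12h^2b\,q_0^2$\\
$Z_*$, case (b) & $e^{\lambda\phi_0}(1-e^{-\lambda\theta\beta_*})$ & $P-\frac12h^2b\,q_0^2$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:exact}
For suitable $R,N$ and all small $h$ there is $w\in C^\infty(D^+)$ with $Lw=0$ such that, on each of the sets above,
\begin{equation}\label{approx}
|\nabla^k(w-W_0)|\le h^{15}e^{\lambda E},\qquad k\le2 .
\end{equation}
On $S^\circ$ we have $w=e^{\lambda\rho}$ in case (a) and $w=0$ in case (b).
\end{lemma}

\begin{proof}
Let $R\ge\max a+2$. Let $\chi\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$, and put $\chi_j(\theta)=\chi((\theta/h-j)/R)$. Define
\[
W=\sum_{j\in\mathbb Z}\chi_j(\theta)e^{\lambda\phi_j}\ \text{ on }\ol D\setminus U,\qquad
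W=\sum_{j\ge0}\chi_j(\theta)e^{\lambda\phi_j}-\sum_{j\ge j_0}\chi_j(-\theta)e^{\lambda\phi_j^*}\ \text{ on }U,
\]
where $j_0=1$ in case (a) and $j_0=0$ in case (b). The two expressions agree where $\theta\ge2Rh$, so $W$ is smooth for small $h$. It has the required values on $S$. At each point the number of nonzero terms is bounded independently of $h$.

We first show that $W$ is close to $W_0$. Since $\lambda h^3\to0$, the errors of size $h^3$ in the exponents only produce bounded factors. On $Z_j$ we have $\min(q_j^2,q_{j+1}^2)\le\frac14$. By \eqref{gauss}, \eqref{refl} and \eqref{refl0}, every wave other than $e^{\lambda\phi_j}$ and $e^{\lambda\phi_{j+1}}$ has modulus at most $Ce^{\lambda(P-h^2b/2)}$ there. On $Z_*$ we have $q_l^2\ge q_0^2+\frac12$ for $l\ge1$, and \eqref{refl} applies to the reflected waves. In all cases the waves omitted from $W_0$ are bounded by
\[
Ce^{\lambda E-\lambda h^2b/4}\le Ch^{25}e^{\lambda E}.
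\]
Two derivatives cost a factor $C\lambda^2\le h^{-5}$. Using \eqref{match} with $N$ large, we get $|\nabla^k(W-W_0)|\le h^{16}e^{\lambda E}$ for $k\le2$.

Next we estimate $LW$. Where $\chi_j$ is not locally constant we have $|q_j|\ge R-\max a$. Where $\chi_j(-\theta)$ is not locally constant and $\theta\ge0$, we have $q_0+j\ge R-\max a$. Together with \eqref{quasi}, \eqref{gauss} and \eqref{refl} this gives
\begin{equation}\label{residual}
|LW|+|\nabla LW|\le C\lambda^3\big(h^N+h^{25(R-\max a)^2}\big)e^{\lambda P}\quad\text{on }\ol D .
\end{equation}

Choose $\gamma\in C_c^\infty(\R)$ with $\gamma'(0)\ge\max|\p_\theta\alpha_1|$ and $|\gamma''|\le\varepsilon/2$, where $\varepsilon$ is as in Lemma \ref{lem:carleman}. For small $h$ the weight
\[
\varphi=\rho+h\alpha_1+h^2\gamma(\theta/h)
\]
satisfies the assumptions of that lemma. We also have $|\varphi-P|+|P-E|\le C_1h^2$, with $C_1$ independent of $R$ and $N$. Passing from $e^{\lambda P}$ to $e^{\lambda\varphi}$ and then to $e^{\lambda E}$ thus costs at most the fixed power $h^{-2C_1\Lambda}$. Take $R$ and $N$ large. By \eqref{residual} and Lemma \ref{lem:carleman} there is $v$ with $Lv=-LW$, $v=0$ on $S^\circ$, and $|\nabla^kv|\le h^{16}e^{\lambda E}$ on $K$ for $k\le2$. We put $w=W+v$.
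\end{proof}

\subsection{Derivatives along the layers}

The vector fields
\[
\p_t'=\p_t+ha_t\p_\theta,\qquad \p_s'=\p_s+ha_s\p_\theta
\]
annihilate every $q_j$. In case (b) they are just $\p_t$ and $\p_s$.

\begin{lemma}\label{lem:deriv}
For small $h$ the function $w$ has no zeros on $Z_j$, nor, in case (b), on $Z_*\setminus S$. On these sets any local branch $\xi$ of $\log w$ satisfies
\begin{equation}\label{xi}
|\p_t'\xi-\lambda\rho'|\le C\lambda h,\qquad |\p_s'\xi|\le C\lambda h,\qquad \im\p_s'\xi\ge\lambda h .
\end{equation}
In case (b) we also have $|w|\ge c_h\theta$ on $Z_*$, for some $c_h>0$.
\end{lemma}

\begin{proof}
We use an elementary inequality. If $\delta>0$ and $|\re z|\ge\delta|z|$, then
\begin{equation}\label{elem}
\frac{\max(1,|e^z|)}{|1+e^z|}\le1+\frac1{\delta\max(1,|z|)} .
\end{equation}
Indeed, by symmetry we may assume $\re z\le0$. If $|z|\le1$, then $\re e^z>0$ and $|1+e^z|\ge1$. Otherwise $|1+e^z|\ge1-e^{-\delta|z|}\ge\delta|z|/(1+\delta|z|)$.

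Consider $Z_j$, and put $z=\lambda d_j\beta_j$. Since $d_j$ is real, \eqref{dbeta} shows that \eqref{elem} applies with $\delta=hb/(4\omega)<1$. Hence $|W_0|\ge ch\,e^{\lambda E}$. By \eqref{approx} we have $w\neq0$, and $\log(w/W_0)$ has gradient at most $Ch^{10}$. Let $\p'$ be $\p_t'$ or $\p_s'$, and let $\Pi=e^z/(1+e^z)$. Then
\begin{equation}\label{logder}
\p'\log W_0=\lambda\p'\phi_j+z\Pi\,\frac{\p'\beta_j}{\beta_j}+\lambda\Pi\beta_j\,\p'd_j .
\end{equation}
By \eqref{elem} we have $|\Pi|\le2/\delta$ and $|z\Pi|\le|z|+1/\delta$. Moreover $|z|\le\lambda h(\omega+o(1))$. Also $1/\delta=o(\lambda h)$, because $\lambda h^2\to\infty$. For $\p'=\p_s'$, formulas \eqref{phase} and \eqref{dbeta} give the following estimates for the three terms in \eqref{logder}:
\begin{align*}
\lambda\p_s'\phi_j&=\lambda h\big(\p_s\alpha_1+i(T_s\pm\omega_sq_j)+o(1)\big),\\
|z\Pi\,\p_s'\beta_j/\beta_j|&\le\lambda h\big(|\omega_s|+o(1)\big),\\
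|\lambda\Pi\beta_j\,\p_s'd_j|&\le\lambda h\Big(\frac{8\omega^2}{b}\Big|\p_s\frac{T_\theta}{\omega}\Big|+o(1)\Big).
\end{align*}
By \eqref{kappa} and \eqref{M} it follows that
\[
\im\p_s'\xi\ge\lambda h\big(\tfrac12T_s-2|\omega_s|-o(1)\big)\ge\lambda h .
\]
The other two bounds in \eqref{xi} follow from \eqref{logder} in the same way.

Now consider $Z_*$ in case (b), and put $z=\lambda\theta\beta_*$. By \eqref{betastar} we have $\re z\ge\delta|z|$. Thus for $\theta>0$
\[
|1-e^{-z}|\ge1-e^{-\delta|z|}\ge c\theta,\qquad
|\nabla_y\log(1-e^{-z})|=\Big|\frac z{e^z-1}\Big|\,\frac{|\nabla_y\beta_*|}{|\beta_*|}\le\frac C\delta=o(\lambda h).
\]
We may assume that Lemma \ref{lem:exact} was applied with a compact set containing a neighbourhood of $K$ in $D^+$. The function $e^{-\lambda\phi_0}(w-W_0)$ vanishes on the wall and has $C^2$ norm at most $h^{10}$. It therefore equals $\theta\mathcal E$ with $\|\mathcal E\|_{C^1}\le Ch^{10}$, and
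\[
w=e^{\lambda\phi_0}(1-e^{-z})\Big(1+\frac{\theta\mathcal E}{1-e^{-z}}\Big).
\]
The last factor is $1+o(1)$, and its $y$-gradient is $o(1)$. This gives $|w|\ge c_h\theta$. The bounds \eqref{xi} now follow from \eqref{phase} and \eqref{M}, since $|q_0|\le\frac12$ on $Z_*$.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Take $w$ from case (b), and fix $h$ small. On $K\setminus S$ the bounds \eqref{xi} give
\[
\det[\nabla\theta\ \nabla\re w\ \nabla\im w]=|w|^2\big(\re\xi_t\im\xi_s-\im\xi_t\re\xi_s\big)\ge|w|^2(c\lambda^2h-C\lambda^2h^2).
\]
The last bracket is positive. By Lemma \ref{lem:deriv} and compactness, $|w|\ge c\dist(x,S)$ on $K$. The claim follows on returning to the original coordinates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
Choose $\ell$ so that the half-box $[0,\ell)\times(-\ell,\ell)^2$, in the coordinates $(\theta,t,s)$, contains the given compact set. Apply case (a) with $K=[0,\ell+1]\times[-\ell,\ell]^2$ and any suitable $D$.

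On $Z_*$, \eqref{approx} shows that $w=e^{\lambda\phi_0+e}$ with $\|e\|_{C^1}\le h^{10}$, and $e=0$ on the wall. Together with Lemma \ref{lem:deriv}, this shows that $w$ has no zeros on $K$. Hence $w=e^\xi$ on $K$, with $\xi=\lambda\phi_0+e$ on $Z_*$. By \eqref{phase}, the first two bounds in \eqref{xi} also hold on $Z_*$, and there
\begin{equation}\label{xitheta}
|\p_\theta\xi-i\lambda\omega|\le C\lambda h .
\end{equation}
Let $u=\im w$. On the wall $w=e^{\lambda\rho}$ is real, so $u=0$ and $\p_\theta u=e^{\lambda\rho}\im\p_\theta\xi>0$. It remains to make $u$ the first component of an embedding.

We first find a real function $g$ such that $(\xi,g)$ is an embedding. Use the coordinates $(\theta',t,s)$ with $\theta'=hq_0=\theta-ha(y)$. Their coordinate fields are $\p_\theta$, $\p_t'$ and $\p_s'$. Let $\chi(\theta')\in[0,1]$ be smooth, equal to $1$ for $\theta'\le0$ and to $0$ for $\theta'\ge h/4$, and put
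\[
Y=\p_s'+\chi(\theta')\p_\theta .
\]
Let $g$ be the value of $\theta'$ at which the trajectory of $Y$ meets $\{s=0\}$. Then $(g,t,s)$ are global coordinates, and the last two coordinate fields are $\p_t'$ and $Y$. Consider the box
\[
B=\{-h\max a\le\theta'\le\ell,\ |t|\le\ell,\ |s|\le\ell\}.
\]
The set $B^+=B\cap\{\theta\ge0\}$ lies in $K$ and contains the half-box. We extend $\xi$ to a Lipschitz function on $B$ by setting $\xi=\lambda\phi_0$ for $\theta<0$.

Where $\theta'\le0$, \eqref{xitheta} gives $\im Y\xi\ge\lambda\omega-C\lambda h\ge\lambda h$. Where $\theta'\ge0$, we have $\im\p_s'\xi\ge\lambda h$ by \eqref{xi} and $\chi\im\p_\theta\xi\ge0$ by \eqref{xitheta}. So throughout $B$
\[
\re\p_t'\xi\ge c\lambda,\qquad \im Y\xi\ge\lambda h,\qquad |\im\p_t'\xi|+|\re Y\xi|\le C\lambda h .
\]
Fix $h$ small. On each level set of $g$, the Jacobian matrix of $(t,s)\mapsto(\re\xi,\im\xi)$ then has positive definite symmetric part. Since $\theta'$ is monotone along $Y$, each such level set meets $B$ in a rectangle in the variables $(t,s)$. Integrating along segments shows that $\xi$ is injective on this rectangle. Hence $(\xi,g):B^+\to\mathbb C\times\R$ is a smooth embedding.

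Finally, for small $\epsilon>0$ put $\tilde\xi=\xi+\log(1-i\epsilon g/w)$. The map $(\tilde\xi,g)$ is $C^1$ close to $(\xi,g)$ on the compact set $B^+$, so it is also an embedding. Since $e^{\tilde\xi}=w-i\epsilon g$, we have
\[
u=\im e^{\tilde\xi}+\epsilon g .
\]
Thus $\Psi=(u,\re\tilde\xi,\im\tilde\xi)$ is the composition of $(\tilde\xi,g)$ with a diffeomorphism of $\R^3$, and is an embedding.
\end{proof}

\section{Reconstruction procedure}

We indicate how Theorem \ref{thm:main} enters the method of \cite{BBMT13,MB12} for a scalar conductivity. Let $\mathbf S_i=\sqrt\sigma\,\nabla u_i$, so that the data are $H_{ij}=\mathbf S_i\cdot\mathbf S_j$. Write $\mathbf H=(H_{ij})$, $\mathbf H^{-1}=(H^{ij})$ and $\mathcal D=(\det\mathbf H)^{1/2}$. Wherever the Jacobian is positive, it is shown in \cite{MB12} that
\[
\nabla\log\sigma=\frac2{3\mathcal D}\sum_{i,j=1}^3\big(\nabla(\mathcal DH^{ij})\cdot\mathbf S_i\big)\mathbf S_j ,
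\]
and that the fields $\mathbf S_i$ satisfy a closed system of ordinary differential equations along any curve, with coefficients determined by $\mathbf H$.

For the boundary functions of Theorem \ref{thm:main} these equations hold on the connected set $\Omega\cup\Gamma$. The values of $\mathbf S_i$ at a point of $\Gamma$ follow from the voltages, the currents and the value of $\sigma$ there. Integrating from this point recovers $\sigma$ in all of $\Omega$ from the six functions $H_{ij}$. There is no need to subdivide the domain or to switch between triples of solutions. Since $\det\mathbf H=\sigma^3\det[\nabla u_1\ \nabla u_2\ \nabla u_3]^2$, one can read off from the data whether a given triple of boundary functions satisfies \eqref{jac}.

\section{Conclusions}

We have shown that in three dimensions the non-vanishing Jacobian condition can be met with the minimal number of solutions, controlled from an arbitrarily small boundary patch, for every smooth anisotropic conductivity on a topological ball. The condition holds in the whole domain, and the Jacobian degenerates at the grounded boundary at the slowest possible rate.

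The boundary functions depend on $\sigma$, which is unavoidable by \cite{ABD17}. They are highly oscillatory, and we have not tried to estimate the constant in \eqref{rate}. The map $(u_1,u_2,u_3)$ is a local diffeomorphism in $\Omega$, and we do not claim that it is injective. The shape of $\Omega$ was used only to embed $\ol\Omega$ in a closed half-space with $\p\Omega\setminus\Gamma$ as its part on the boundary plane. The theorem therefore holds for every pair $(\Omega,\Gamma)$ with such an embedding. Remark \ref{rem:top} excludes some other pairs, and a complete topological characterization is not attempted here.

\begin{thebibliography}{ABCTF08}\small

\bibitem[ABCTF08]{ABCTF08} H. Ammari, E. Bonnetier, Y. Capdeboscq, M. Tanter, M. Fink. Electrical impedance tomography by elastic deformation. \emph{SIAM J. Appl. Math.} 68 (2008).

\bibitem[ABD17]{ABD17} G. S. Alberti, G. Bal, M. Di Cristo. Critical points for elliptic equations with prescribed boundary conditions. \emph{Arch. Ration. Mech. Anal.} 226 (2017).

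\bibitem[AC22]{AC22} G. S. Alberti, Y. Capdeboscq. Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging. \emph{Int. Math. Res. Not.} (2022); arXiv:1904.02081.

\bibitem[Alb22]{Alb22} G. S. Alberti. Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems. arXiv:2205.00994.

\bibitem[AN01]{AN01} G. Alessandrini, V. Nesi. Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.} 158 (2001).

\bibitem[BBMT13]{BBMT13} G. Bal, E. Bonnetier, F. Monard, F. Triki. Inverse diffusion from knowledge of power densities. \emph{Inverse Probl. Imaging} 7 (2013); arXiv:1110.4577.

\bibitem[BMN01]{BMN01} P. Bauman, A. Marini, V. Nesi. Univalent solutions of an elliptic system of partial differential equations arising in homogenization. \emph{Indiana Univ. Math. J.} 50 (2001).

\bibitem[BMN04]{BMN04} M. Briane, G. W. Milton, V. Nesi. Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity. \emph{Arch. Ration. Mech. Anal.} 173 (2004).

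\bibitem[Cap15]{Cap15} Y. Capdeboscq. On a counter-example to quantitative Jacobian bounds. \emph{J. \'Ec. polytech. Math.} 2 (2015), 171--178.

\bibitem[CD23]{CD23} Y. Capdeboscq, T. Dai. Positive Jacobian constraints for elliptic boundary value problems with piecewise-regular coefficients arising from multi-wave inverse problems. arXiv:2301.01574.

\bibitem[FI96]{FI96} A. V. Fursikov, O. Yu. Imanuvilov. \emph{Controllability of evolution equations}. Seoul National University, 1996.

\bibitem[Gro86]{Gro86} M. Gromov. \emph{Partial differential relations}. Springer, 1986.

\bibitem[GW75]{GW75} R. E. Greene, H. Wu. Embedding of open Riemannian manifolds by harmonic functions. \emph{Ann. Inst. Fourier} 25 (1975).

\bibitem[H\"or75]{Hor75} L. H\"ormander. Non-uniqueness for the Cauchy problem. In \emph{Lecture Notes in Math.} 459, Springer, 1975.

\bibitem[JKS22]{JKS22} B. Jensen, K. Knudsen, H. Schl\"uter. Conductivity reconstruction from power density data in limited view. arXiv:2202.12370.

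\bibitem[KSU07]{KSU07} C. E. Kenig, J. Sj\"ostrand, G. Uhlmann. The Calder\'on problem with partial data. \emph{Ann. of Math.} 165 (2007).

\bibitem[MB12]{MB12} F. Monard, G. Bal. Inverse diffusion problems with redundant internal information. \emph{Inverse Probl. Imaging} 6 (2012); arXiv:1106.4277.

\bibitem[MB13]{MB13} F. Monard, G. Bal. Inverse anisotropic conductivity from power densities in dimension $n\ge3$. \emph{Comm. Partial Differential Equations} 38 (2013); arXiv:1208.6029.

\bibitem[MR18]{MR18} F. Monard, D. Rim. Imaging of isotropic and anisotropic conductivities from power densities in three dimensions. \emph{Inverse Problems} 34 (2018); arXiv:1711.03137.

\bibitem[Pli61]{Pli61} A. Pli\'s. A smooth linear elliptic differential equation without any solution in a sphere. \emph{Comm. Pure Appl. Math.} 14 (1961).

\bibitem[SS22]{SS22} M. Salo, H. Schl\"uter. Jacobian of solutions to the conductivity equation in limited view. arXiv:2207.03849.

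\end{thebibliography}

\end{document}
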